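# Simplicial Gravity with a Smooth Metric

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the edge lengths of Regge Calculus determine a smooth Riemannian metric, provided the simplices are not too thin and the lattice is locally close to a flat one. The construction works in any dimension and on irregular triangulations. The metric on a simplex depends only on the lengths in a fixed number of surrounding layers, and the edges are geodesics of exactly the given lengths.

The curvature of this metric is comparable with the deficit angles in every $L^q$ norm. If the lengths are geodesic distances of a continuum metric, that metric is recovered, with any prescribed number of derivatives, as the lattice spacing tends to zero.

This makes the gravitational part of D'Adda's dictionary between continuum and simplicial quantities exact. Every curvature Lagrangian becomes a lattice action of finite range with the correct continuum limit. The Bianchi identities, the Euler and Pontryagin numbers and the topological bounds on quadratic actions hold on the lattice without error. Einstein action becomes Regge action up to terms quadratic in the deficit angles.

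The correspondence extends to $p$-forms on the dual lattice, the case left open by D'Adda. Their product obeys the Leibniz rule, and the bosonic action of eleven dimensional supergravity is exactly gauge invariant.

Keywords: Regge Calculus, Higher Derivative Gravity, Discrete Differential Forms

## 1 Introduction

In Regge's formulation of general relativity [1] space-time is made of flat $d$-dimensional simplices, and the variables are the lengths $l_{ij}$ of their edges. Curvature is concentrated on the hinges $h$, the simplices of dimension $d-2$, where it is measured by the deficit angles $\theta_h$. The integral of the curvature scalar is replaced by

$$S_R=2\sum_h V(h)\,\theta_h , \tag{1.1}$$

where $V(h)$ is the volume of the hinge.

In ref. [2] D'Adda attached coordinates to the vertices and a constant metric to each simplex. He used the resulting tensor calculus to build a dictionary that translates continuum actions into simplicial ones. Three problems remain there. The continuum limit of the translated actions is not established. Continuum identities are not inherited, so a topological term need not stay topological. Finally the product of $p$-forms violates the Leibniz rule, which obstructs terms of Chern–Simons type.

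The first problem is not just a missing estimate. The Riemann tensor assigned to a simplex in ref. [2], as in the earlier work of Hamber and Williams [3], is a combination of one fixed tensor for each hinge of that simplex. In four dimensions these ten tensors span at most half of the twenty dimensional space of curvature tensors. If the lattice is refined without changing the shapes of the simplices, no choice of weights can reproduce a generic curvature pointwise.

The known convergence theorems for edge lengths are of weak type. Cheeger, Müller and Schrader [4] proved that the Lipschitz–Killing curvatures converge as measures. The distributional scalar and Riemann curvatures are studied in refs. [5, 6], where the norm estimates in $d\ge3$ require more variables than the lengths. Weak convergence gives no control of $R^2$ or of the square of the Riemann tensor. Local averages of deficit angles have been tested numerically in three dimensions [7], and recent work on $R^2$ gravity [8] still starts from the functional of ref. [3].

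Smooth approximations of discrete geometries are also known. Cattalani [9] smooths polyhedral manifolds of dimension at most four. Fefferman, Ivanov, Kurylev, Lassas and Narayanan [10] construct a Riemannian manifold from approximate distances. These results give approximate distances and a bound on the curvature, but not its convergence.

In this paper we follow the strategy that Lüscher [11] used for gauge fields: lattice variables close to a flat configuration are interpolated by a continuum field, and continuum expressions are evaluated on the interpolation. For gravity there is no background on which to interpolate, so the smooth manifold has to be built from the lengths as well.

The result is stated in Section 2. We first fit a polynomial metric around each vertex (Section 3), then glue these metrics and adjust the lengths (Section 4). The curvature is compared with the deficit angles and with its continuum value in Section 5. Differential forms are treated in Section 6, and the lattice actions in Section 7. The relation between deficit angles and local flatness is given in the Appendix.

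## 2 Simplicial gravity with a smooth metric

Let $K$ be a finite connected combinatorial manifold without boundary, of dimension $d\ge2$. We write $|K|$ for its underlying space and $g_l$ for the piecewise flat metric defined by the lengths. Fix a lattice spacing $a$, a number $0<\sigma<1$ and an integer $k\ge2$, which will be the order of accuracy. A euclidean $d$-simplex is called *thick* if its edges are at most $a$ and its heights at least $\sigma a$.

A *flat chart* at a vertex $v$ is an embedding $x$ of a subcomplex of $K$ in $\mathbb R^d$, affine on each simplex, with $x_v=0$. Its $d$-simplices are required to be thick and to cover the ball $B_{La}$ of radius $La$. We keep only those that meet this ball. The configuration $(K,l)$ is *admissible* if every vertex has a flat chart on whose edges

$$\big|\,|x_i-x_j|-l_{ij}\big|<\varepsilon a . \tag{2.1}$$

This is an open condition on the lengths. The Appendix shows that it follows from smallness of the deficit angles, under uniform bounds on the shapes and the coordination numbers and in the absence of short non contractible loops.

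Let $(X,G)$ be a closed smooth Riemannian manifold. A configuration is *sampled* from it if:

- $K$ triangulates $X$ through the Riemannian barycentric coordinates of $G$;
- the $l_{ij}$ are the geodesic distances between the vertices;
- the euclidean simplices with these lengths have edges at most $a/2$ and heights at least $2\sigma a$.

If $\sigma$ is below a constant depending only on $d$, every $(X,G)$ has sampled configurations for all small $a$ [12].

As in ref. [2], a lattice $p$-form $A$ is a function on the oriented $p$-cells $\star s$ dual to the $(d-p)$-simplices $s$, and $\hat dA$ is the sum of $A$ over the oriented boundary of a cell. We realize the dual cells barycentrically. Whenever forms appear, $K$ is assumed to be oriented.

Our main result is the following.

**Theorem.** *There are constants $L,\varepsilon,r_0$, depending only on $d,\sigma,k$, and a rule that associates to every admissible configuration a closed smooth Riemannian manifold $(M,g)$ and a homeomorphism $f:|K|\to M$. The map $f$ is a smooth embedding on each simplex, and the following properties hold.*

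**(i)** *On a simplex $\alpha$, the metric $f^*g$ is a smooth function of the point and of the lengths within $r_0$ links of $\alpha$. Isomorphic neighbourhoods give the same function.*

**(ii)** *Each edge $ij$ is mapped to a minimizing geodesic of length $l_{ij}$.*

**(iii)** *Let $\theta(v)$ be the largest $|\theta_h|$ within $r_0$ links of $v$. On the simplices containing $v$, the metric and its Riemann tensor satisfy*

$$|f^*g-g_l|\le C\theta(v),\qquad |\nabla^j{\rm Rm}|\le C_j\,a^{-2-j}\,\theta(v). \tag{2.2}$$

*Moreover, for $1\le q<\infty$,*

$$C_q^{-1}\sum_h a^{d-2q}|\theta_h|^q\le\int_M|{\rm Rm}|^q\le C_q\sum_h a^{d-2q}|\theta_h|^q . \tag{2.3}$$

**(iv)** *A configuration sampled from $(X,G)$ is admissible for small $a$, and there is a diffeomorphism $\Gamma:X\to M$ with*

$$|\nabla^j(\Gamma^*g-G)|\le C_j\,a^{k+1-j}. \tag{2.4}$$

**(v)** *Let $I$ denote integration of forms over the cells $f(\star s)$. There are linear maps $W$ from lattice $p$-forms to smooth $p$-forms on $M$, local in the sense of* (i), *such that*

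$$dW=W\hat d,\qquad IW=1 . \tag{2.5}$$

*If the configuration is sampled, and $A$ is obtained by integrating a smooth form $\omega$ over the dual cells in $X$, then*

$$|\nabla^j(\Gamma^*WA-\omega)|\le C_j\,a^{k+1-j}. \tag{2.6}$$

The constants $C$ depend only on $d,\sigma,k$ and on the displayed index, except that those in (2.4) and (2.6) also depend on $G$ and $\omega$.

In the proof we set $a=1$. For a smooth object, $O(\eta)$ means that it and each of its derivatives are bounded by a constant times $\eta$. The radii $\rho,r$ of Section 3 and $\rho',r'$ of Section 6 are fixed first. Then $L$ is taken large compared with them, $r_0$ is taken large enough to contain a flat chart, and $\varepsilon$ is chosen last.

## 3 Local metrics from the edge lengths

We determine the metric near a vertex by a least squares fit, as is done for functions in polynomial recovery methods [13]. Here the coordinates of the vertices are unknown too.

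Let $N_v$ be the union of the stars of the vertices that are fewer than $r$ links from $v$. Any two of its $d$-simplices are joined by a chain of common faces. A ball contains only a bounded number of thick simplices. Hence, given $\rho\ge20$, we can choose $r$ so that $N_v$ covers $B_\rho$ in every flat chart at $v$.

Let $\mathcal P$ be the space of symmetric tensors $\gamma_{\mu\nu}(z)$, polynomial of degree at most $k$, which satisfy

$$\gamma_{\mu\nu}(z)\,z^\nu=0 . \tag{3.1}$$

By the Gauss lemma, the Taylor polynomial of a metric in normal coordinates is $\delta+\gamma$ with $\gamma\in\mathcal P$.

Given small $\gamma$ and positions $x_i$ of the vertices of $N_v$, with $x_v=0$, let $\Lambda(x,\gamma)$ be the list of edge lengths, measured as geodesic distances of $\delta+\gamma$ in $B_{2r}$. We shall show that $\Lambda$ determines $(x,\gamma)$ up to $O(d)$.

Consider first the linearization at $\gamma=0$, for a thick embedding $x$ that covers $B_\rho$. If the vertices are displaced by $u_i$ and $t=x_i-x_j$, then

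$$\delta l_{ij}^2=2\,t\cdot(u_i-u_j)+\int_0^1\gamma(x_j+\lambda t)(t,t)\,d\lambda . \tag{3.2}$$

Extend $u$ affinely to each simplex and put $(Du)_{\mu\nu}=\partial_\mu u_\nu+\partial_\nu u_\mu$. A constant symmetric tensor on a simplex is determined by its values on the edge vectors. Let $e$ and $\bar\gamma$ be the piecewise constant tensors whose values are the left hand side of (3.2) and the integral in (3.2). Then $e=Du+\bar\gamma$.

Write $\|\cdot\|$ for the root mean square on $B_\rho$. Thickness, and scaling in the finite dimensional space $\mathcal P$, give

$$\|e\|\le C\max|\delta l_{ij}|,\qquad \|\gamma-\bar\gamma\|\le C\sup_{B_{\rho+1}}|\partial\gamma|\le C\rho^{-1}\|\gamma\|, \tag{3.3}$$

with $C$ independent of $\rho$.

Next we use the linearized Riemann operator

$$(\mathcal R\gamma)_{\mu\nu\lambda\tau}=\partial_\mu\partial_\lambda\gamma_{\nu\tau}+\partial_\nu\partial_\tau\gamma_{\mu\lambda}-\partial_\mu\partial_\tau\gamma_{\nu\lambda}-\partial_\nu\partial_\lambda\gamma_{\mu\tau}.$$

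It annihilates $Du$ in the sense of distributions. It is also injective on $\mathcal P$. Indeed, if $\mathcal R\gamma=0$, Saint-Venant's theorem gives $\gamma=Dw$ with $w$ polynomial. For the part of $w$ of degree $m\ge1$, eq. (3.1) reads

$$(m-1)w_\mu+\partial_\mu(z\cdot w)=0 .$$

Contraction with $z^\mu$ gives $z\cdot w=0$. Hence $w=0$ if $m\ge2$, while $w$ is a rotation if $m=1$. In either case $Dw=0$.

It follows that $\gamma$ is determined by the integrals of $\mathcal R\gamma=\mathcal R(\gamma+Du)$ against finitely many test tensors supported in the ball. Integrating by parts twice we obtain $\|\gamma\|\le C\|\gamma+Du\|$, where by scaling $C$ depends only on $d$ and $k$. Since $\gamma+Du=e+\gamma-\bar\gamma$, eq. (3.3) yields

$$\|\gamma\|\le C\max|\delta l_{ij}|+C\rho^{-1}\|\gamma\| . \tag{3.4}$$

We fix $\rho$ so that $C\rho^{-1}\le\frac12$. Then $\delta l=0$ implies $\gamma=0$ and $Du=0$. Thus $u$ is an infinitesimal rigid motion on each simplex, and the same one on simplices with a common face. As $u_v=0$, it is a global rotation.

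Let $\mathcal X$ be the closure of the set of thick embeddings of $N_v$ with $x_v=0$ that cover $B_\rho$. It is compact, and (3.4) holds on it by continuity. So $\Lambda$, taken modulo the free action of $O(d)$, is an immersion at every point of $\mathcal X\times\{0\}$.

It is also injective on this set. Neighbouring simplices lie on opposite sides of their common face, so the lengths determine the positions one simplex after another. An immersion that is injective on a compact set embeds a neighbourhood of that set. The image is therefore a submanifold of the space of lengths of $N_v$.

By (2.1) the actual lengths lie in a small tubular neighbourhood of this submanifold. We define $(x^v,\gamma^v)$, up to $O(d)$, as the preimage of the nearest point, and put

$$g^v=\delta+\gamma^v .$$

The fit is smooth in $l$ and does not depend on the flat chart. Only finitely many complexes $N_v$ occur, so all constants are uniform. The nearest point map is Lipschitz and is the identity on the submanifold. Hence, for $(x,\gamma)$ close to $\mathcal X\times\{0\}$,

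$$\Lambda(x,\gamma)=l+O(\eta)\quad\Longrightarrow\quad(x^v,\gamma^v)=(x,\gamma)+O(\eta)\ \text{ up to }O(d). \tag{3.5}$$

It is convenient to put all later estimates in one form. A *reference geometry of accuracy $\eta$* at $v$ consists of a metric $G$ on $B_L$ and of positions $x_i$ for the vertices in this ball, with three properties:

- $(G,x)$ differs by $O(\varepsilon)$ from the euclidean metric and a flat chart, and $\eta\le C\varepsilon$;
- the $G$-distance between the ends of each edge is $l_{ij}+O(\eta)$;
- in normal coordinates at each vertex, $G$ differs from its Taylor polynomial of degree $k$ by $O(\eta)$.

The flat chart itself is a reference geometry with $\eta=\varepsilon$. Here and below we omit a margin along the boundary of $B_L$, whose width depends only on $r$.

By (3.5), **at every vertex $w$ of a reference geometry, $(g^w,x^w)$ agrees up to $O(\eta)$ with $(G,x)$ written in normal coordinates at $x_w$.**

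## 4 Gluing of the local metrics

The local metrics agree only approximately on their overlaps. Following the idea of ref. [10], we place them all in one euclidean space and replace them by a single submanifold. For that submanifold we use an equation of the type introduced in ref. [14].

Let $V$ be the set of vertices. Fix a smooth function $\beta$ with $\beta'<0$ on $[0,4)$ and $\beta=0$ on $[4,\infty)$. For each vertex $w$ define $\Phi_w:B_{10}\to\mathbb R^V$ by

$$\Phi_w(z)_i=\beta\big(d_{g^w}(z,x^w_i)^2\big), \tag{4.1}$$

with zero components for $i\notin N_w$. A reference geometry defines in the same way a map $\Phi$, whose image we call $S$. By Section 3, $\Phi_w$ equals $\Phi$ in normal coordinates at $x_w$, up to $O(\eta)$.

These maps are uniform embeddings. To see this in a flat chart, let $z$ lie in a simplex with vertices $x_0,\dots,x_d$.

- If $|z'-x_i|^2\ge3$ for some $i$, the $i$-th components of $\Phi(z)$ and $\Phi(z')$ differ by at least $\beta(1)-\beta(3)$.
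- Otherwise we can invert $\beta$ on $[0,3]$. Then $|\Phi(z)-\Phi(z')|$ controls all the products $(z-z')\cdot(x_i-x_0)$, and hence $|z-z'|$.

In both cases

$$|\Phi(z)-\Phi(z')|\ge C^{-1}\min(1,|z-z'|). \tag{4.2}$$

Only a bounded number of components are nonzero near a given point, so the derivatives of $\Phi$ are bounded too. Therefore $S$ has a tubular neighbourhood of radius $3c$, with $c$ depending only on $d$ and $\sigma$, and so do its small perturbations. We also take $3c$ smaller than $\beta(3)$ and $\beta(2)-\beta(3)$.

Let $\pi_w$ be the nearest point projection onto the image of $\Phi_w$, and let $n_w(y)$ be the orthogonal projector onto the normal space at $\pi_w(y)$. Choose a smooth function $\chi$ that vanishes up to $\beta(3)$ and is positive beyond it, and set

$$\varphi_w(y)=\frac{\chi(y_w)}{\sum_u\chi(y_u)},\qquad F(y)=\sum_w\varphi_w(y)\,\big(y-\pi_w(y)\big). \tag{4.3}$$

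Let $\Pi(y)$ be the spectral projector of $\sum_w\varphi_w(y)n_w(y)$ for the eigenvalues larger than $\frac12$. Finally let $U$ be the set of points at distance less than $c$ from some $\Phi_w(B_2)$. We define

$$M=\{\,y\in U:\ \Pi(y)F(y)=0\,\}. \tag{4.4}$$

To analyse this definition, take a reference geometry and write $y=\Phi(z)+\nu$, with $\nu$ normal to $S$ and $|\nu|\le2c$. Every point of $U$ has this form in some flat chart.

Some component of $y$ is at least $\beta(2)-2c$, so the denominator in (4.3) is bounded below. Also $\varphi_w(y)\ne0$ implies $\Phi(z)_w>0$, so $x_w$ is within distance $2$ of $z$. Hence all the projections that occur are defined. If $n(z)$ is the normal projector of $S$, we have

$$F=\nu+O(\eta),\qquad \Pi=n+O(\eta).$$

These estimates do not depend on the size of $V$, because the $\pi_w$ and $\varphi_w$ that occur involve only a bounded number of coordinates.

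Since $n$ is injective on the range of $\Pi$, the equation $\Pi F=0$ is equivalent to $n\Pi F=0$. The latter has the form $\nu+O(\eta)=0$. By the contraction principle it has exactly one solution $\nu(z)$, which is smooth and $O(\eta)$. The corresponding point lies in $U$. Thus, inside the tube, $M$ is the image of

$$\Gamma(z)=\Phi(z)+\nu(z). \tag{4.5}$$

It follows that $M$ is a smooth $d$-dimensional submanifold without boundary. It is compact, being covered by the images of the closed balls of radius $3$ in the finitely many flat charts.

On $M$ we define a preliminary metric and the vertices by

$$\tilde g=\sum_w\varphi_w\,(\Phi_w^{-1}\pi_w)^*g^w,\qquad P_i=\text{the point of }M\text{ nearest to }\Phi_i(0).$$

Each pulled back metric equals $G+O(\eta)$ in the coordinates (4.5). Hence $\Gamma^*\tilde g=G+O(\eta)$ and $\Gamma^{-1}P_i=x_i+O(\eta)$. The geodesic joining the ends of an edge therefore has length $\tilde l_{ij}=l_{ij}+O(\eta)$.

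We now make these lengths exact. In a flat chart the midpoint of an edge is at distance at least $\sigma/2$ from every other edge. Indeed, the barycentric coordinate of one of its ends vanishes on the other edge, equals $\frac12$ at the midpoint, and has gradient at most $1/\sigma$. So the $\tilde g$-balls of radius $\kappa=\sigma/8$ around the geodesic midpoints $m_{ij}$ are disjoint, and each meets only its own edge.

Choose a smooth function $b$ supported in $[0,\kappa^2)$ with $\int_{-\kappa}^{\kappa}b(t^2)\,dt=1$, and put

$$g=\Big[1+\sum_{ij}(l_{ij}-\tilde l_{ij})\,b\big(d_{\tilde g}(\cdot,m_{ij})^2\big)\Big]^2\,\tilde g . \tag{4.6}$$

Along each edge the gradient of the conformal factor is tangent to the edge. The edge therefore remains a geodesic, and its length becomes $l_{ij}$. Moreover, for every reference geometry,

$$\Gamma^*g=G+O(\eta),\qquad \Gamma^{-1}P_i=x_i+O(\eta). \tag{4.7}$$

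Applied to a flat chart, (4.7) shows that $g$ is nearly flat on a large ball, so the edges are minimizing.

Finally we define $f$ by the Riemannian centre of mass [15]. The point with barycentric coordinates $\lambda_i$ goes to the minimum of $\sum_i\lambda_i\,d_g(\cdot,P_i)^2$. This definition agrees on common faces and maps the edges to the geodesics just constructed, which proves (ii).

By (4.7) and the implicit function theorem, $\Gamma^{-1}f$ differs on each simplex by $O(\eta)$ from the corresponding map of the reference geometry. In a flat chart, $\Gamma^{-1}fx^{-1}$ is thus the identity plus a small map with small Lipschitz constant. It is injective on $B_6$ and its image contains $B_5$. In particular $f$ is onto.

Suppose that $f(\xi)=f(\xi')=y$, with $\xi$ in the star of $v$ and $\xi'$ in the star of $w$. The chart at $w$ gives $y_w\ge\beta(2)$. Read in the chart at $v$, this forces $w$ to be within distance $2$ of $\Gamma^{-1}y$. Then $\xi$ and $\xi'$ both lie in $B_6$ in that chart, and they coincide. So $f$ is a homeomorphism.

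Every step was a nondegenerate equation or an explicit formula involving the fits at a bounded distance. No choice was made apart from the universal constants and the functions $\beta,\chi,b$. This proves (i).

## 5 Riemann tensor, deficit angles and Einstein action

In the Appendix we show that a flat chart at $v$ can be improved to positions $x'_i$ that reproduce the lengths with error $C\theta(v)$. With $G=\delta$ they form a reference geometry of accuracy $\theta(v)$. Eq. (4.7) then gives, near $v$,

$$\Gamma^*g=\delta+O(\theta(v)),\qquad f^*g=g_l+O(\theta(v)), \tag{5.1}$$

the second equation holding on each simplex. This proves (2.2). In particular a flat lattice gives $f^*g=g_l$. The upper bound in (2.3) follows by summation, since each hinge contributes to boundedly many $\theta(v)$.

For the lower bound, let $\mu_h$ be the supremum of $|{\rm Rm}|$ on the ball of radius $3$ around a vertex of $h$. In normal coordinates on this ball, Rauch's theorem gives $|g-\delta|\le C\mu_h$. By (ii), the coordinates of the vertices then give a flat realization of the star of $h$ whose lengths differ from $l$ by at most $C\mu_h$. Hence $|\theta_h|\le C\mu_h$.

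Now average over a ball of radius $s<1$ around a point where the supremum is attained, and use the bound (2.2) on $\nabla{\rm Rm}$. We get

$$|\theta_h|\le Cs^{-d/q}\,\|{\rm Rm}\|_{L^q(B_4)}+Cs\max_{w\text{ near }h}\theta(w).$$

We raise this to the power $q$ and sum over $h$. For small $s$ the last term is absorbed in the left hand side. This completes the proof of (iii).

Consider next a sampled configuration. In units $a=1$ and in normal coordinates at a vertex, $G=\delta+O(a^2)$. The triangulating map differs on each simplex by $O(a^2)$ from the affine map with the same vertices. So the map that straightens the simplices is the identity plus a map with Lipschitz constant $O(a^2)$. It gives a flat chart with error $O(a^2)$, and the configuration is admissible for small $a$.

By Taylor's theorem $G$ itself is a reference geometry, with $\eta=a^{k+1}$. The maps $\Phi$ of the different charts are now restrictions of one map $X\to\mathbb R^V$, which satisfies (4.2) globally. The maps (4.5) therefore fit together into one map $\Gamma:X\to M$. It is onto, and the normal projection is its smooth inverse. Restoring the units in (4.7) proves (iv).

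In the language of ref. [2], the constant metric $g_{\mu\nu}(\alpha)$ is replaced by the components of $f^*g$ in the affine coordinates of $\alpha$. The Riemann tensor of the simplex is

$$\mathcal R_{\mu\nu\lambda\tau}(\alpha)=(f^*{\rm Rm})_{\mu\nu\lambda\tau}\quad\text{at the barycentre of }\alpha . \tag{5.2}$$

Both are tensors under changes of the vertex coordinates, because $g$ and $f$ depend only on the lengths. The Christoffel symbols and both Bianchi identities are those of $g$. By (2.4), the tensor (5.2) converges uniformly to the continuum one, with error $O(a^{k-1})$.

We conclude this section with Einstein action. Consider a metric that is smooth on each simplex and induces the same metric on a face from both sides. Define

$$E=\sum_\alpha\int_\alpha R+2\sum_{\rm faces}\int[\![{\rm tr}\,{\rm II}]\!]+2\sum_h\int_h\theta ,$$

where ${\rm II}$ is the second fundamental form and $[\![\ ]\!]$ is the jump across a face. Then $E(g_l)=S_R$ and $E(f^*g)=\int_MR$. The variation formula of ref. [5], with test function $1$, states that

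$$\delta E=-\sum_\alpha\int_\alpha\langle{\rm Ric}-\tfrac12Rg,\delta g\rangle-\sum_{\rm faces}\int\langle[\![{\rm II}-g\,{\rm tr}\,{\rm II}]\!],\delta g\rangle+\sum_h\int_h\theta\,{\rm tr}_h\,\delta g .$$

We integrate it along the segment from $g_l$ to $f^*g$. By (5.1), both $\delta g$ and the curvature factor in each term are $O(\theta(v))$. Therefore, for every admissible configuration,

$$\Big|\int_MR-S_R\Big|\le C\,a^{d-2}\sum_h\theta_h^2 . \tag{5.3}$$

## 6 Differential forms on the dual lattice

Whitney forms interpolate cochains on the simplices themselves and give a product with the Leibniz rule [16]. Piecewise smooth interpolations on dual and polytopal cells are known in finite element theory [17]. Here we need smooth forms, accurate to order $k$, built from one number per dual cell and from the lengths alone.

We call an operator *local* if it has bounded range and maps $O(\eta)$ data to $O(\eta)$ data. Note that $Id=\hat dI$ by Stokes' theorem.

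We start from an interpolation of low accuracy. Let $\mathcal T$ be the compactly supported Mathai–Quillen form [18] of $TM$, carried to $M\times M$ by the exponential map. It is a closed $d$-form, determined locally by $g$, which represents the Thom class of the diagonal. We take its support so close to the diagonal that it contains no pair of points from disjoint simplices of the barycentric subdivision. Put

$$(W_0A)(y)=\pm\sum_sA(\star s)\int_{y'\in f(s)}\mathcal T(y,y'). \tag{6.1}$$

For $s$ and $s'$ of the same dimension, the boundary of $f(\star s')\times f(s)$ avoids the support of $\mathcal T$. The integral of $\mathcal T$ over this product is thus the intersection number of $\star s'$ and $s$, which is $\pm\delta_{ss'}$. We choose the sign in each degree so that $IW_0=1$.

Stokes' theorem gives $dW_0=\pm W_0\hat d$, and applying $I$ shows that the sign is $+$. Also $W_0$ maps the constant $1$ to itself.

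Next we construct a local operator $H$, which lowers the degree by one, such that

$$dH+Hd=1-W_0I . \tag{6.2}$$

The argument is a form of Weil's proof of de Rham's theorem [19]. Let $Q_v$ be the Poincaré homotopy operator in normal coordinates at $P_v$. Then $dQ_v+Q_vd$ is the identity, except that on functions it subtracts the value at $P_v$. With the partition of unity (4.3), define

$$T_0=1-W_0I,\qquad T_{n+1}=-\sum_vd\varphi_v\wedge T_nQ_v,\qquad H_n=\sum_v\varphi_v\,T_nQ_v .$$

If $T_n$ commutes with $d$ and annihilates constants, the Leibniz rule gives

$$dH_n+H_nd=T_n-T_{n+1},$$

so $T_{n+1}$ also commutes with $d$. Since $Q_v$ lowers the degree, $T_n$ vanishes on forms of degree less than $n$. Thus every $T_n$ annihilates constants, and $T_{d+1}=0$. The sum $H=H_0+\dots+H_d$ satisfies (6.2). For small $\varepsilon$, its range and its bound in the supremum norm depend only on $d$ and $\sigma$.

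Eq. (6.2) shows that a polynomial form is determined by its integrals over the dual cells. Let $\omega$ be polynomial of degree at most $k$ in normal coordinates at $P_v$, and let $\|\omega\|$ be its supremum on $B_{2\rho'}$. Let $\zeta$ be the euclidean Hodge dual of $\omega$, multiplied by a cutoff function of scale $\rho'$ supported in $B_{\rho'}$. By scaling,

$$\int\omega\wedge\zeta\ge C^{-1}\rho'^{\,d}\|\omega\|^2,\qquad |d\omega|+|d\zeta|\le C\|\omega\|/\rho' .$$

We substitute $\omega=W_0I\omega+dH\omega+Hd\omega$ in the integral and integrate the middle term by parts. The result is

$$\|\omega\|\le C\max|I\omega|+C\|\omega\|/\rho' ,$$

with $C$ independent of $\rho'$. Fix $\rho'$ so that the last term can be absorbed, and fix $r'$ so that all the cells involved are within $r'$ links of $v$.

The least squares fit of a lattice form $A$ on the cells within $r'$ links of $v$, by a polynomial form $\omega_v$, is then unique, linear in $A$ and smooth in the lengths. Put $JA=\sum_v\varphi_v\omega_v$. If a smooth form $\omega$ is within $O(\eta)$ of its Taylor polynomials of degree $k$ at the vertices, then $JI\omega=\omega+O(\eta)$.

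We can now define

$$W_1=W_0+dHJ+HJ\hat d,\qquad W=W_1+W_0(1-IW_1). \tag{6.3}$$

Both operators are local and intertwine $\hat d$ with $d$. Since $IW_0=1$ we have $IW=1$. This proves (2.5). From (6.2) we also obtain

$$WI\omega-\omega=(1-W_0I)\big[\,dH(JI-1)\omega+H(JI-1)d\omega\,\big]. \tag{6.4}$$

For a sampled configuration, rescale $\omega$ so that its components are of order one in units $a=1$, and put $\eta=a^{k+1}$. By (4.7), the normal coordinates and the dual cells of $\Gamma^*g$ differ from those of $G$ by $O(\eta)$. Hence $\omega'=\Gamma_*\omega$ and $d\omega'$ have Taylor remainders $O(\eta)$, and $A=I\omega'+O(\eta)$. Eq. (6.4) gives $WA=\omega'+O(\eta)$, which is (2.6). This completes the proof of the Theorem.

The exterior calculus sought in ref. [2] now follows. Define

$$A\,\hat\wedge\,B=I(WA\wedge WB),\qquad \langle A,B\rangle=\int_MWA\wedge *WB . \tag{6.5}$$

The product is local and graded commutative. By (2.5) it satisfies exactly, for a $p$-form $A$,

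$$\hat d(A\,\hat\wedge\,B)=\hat dA\,\hat\wedge\,B+(-1)^pA\,\hat\wedge\,\hat dB . \tag{6.6}$$

On sampled forms it is associative up to a relative error $O(a^{k+1})$, by (6.4). In an action one uses instead the multiple products $I(WA\wedge WB\wedge\cdots)$, which need no brackets. The scalar product in (6.5) is positive definite because $W$ is injective, and it takes the place of the Hodge operator.

## 7 Higher derivative actions and topological terms

Let $\mathcal L$ be a covariant Lagrangian density that depends on the metric, on a set of forms and on their derivatives. Scalar fields are the case $p=0$. The dictionary consists of the single rule

$$S^{\rm latt}(l,A)=\sum_\alpha\int_{f(\alpha)}\mathcal L(g,WA). \tag{7.1}$$

By (i) and (v), each term depends only on the lattice variables within a fixed number of links of $\alpha$.

Suppose that $\mathcal L$ is a smooth function of the fields and of their derivatives up to order $j\le k$. For sampled fields, expand the continuum action $S$ around $(G,\omega)$. After integration by parts, the linear term is bounded by the supremum of the error in the fields. The remainder is quadratic in the error and its first $j$ derivatives. Eqs. (2.4) and (2.6) then give

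$$\big|S^{\rm latt}-S(G,\omega)\big|\le C\big(a^{k+1}+a^{2(k+1-j)}\big). \tag{7.2}$$

For $R^2$, for the squares of the Ricci, Riemann and Weyl tensors, and for any smooth function of $R$, the choice $k=2$ gives an error $O(a^2)$ on arbitrary sampled triangulations. If $\mathcal L$ is only continuous we still have convergence.

Since (7.1) is the continuum action of a smooth field, every continuum identity or inequality holds at finite $a$. In four dimensions, for every admissible configuration,

$$\sum_\alpha\int_{f(\alpha)}|{\rm Rm}|^2=32\pi^2\chi(K)+4\sum_\alpha\int_{f(\alpha)}\big|{\rm Ric}-\tfrac14Rg\big|^2 , \tag{7.3}$$

where $\chi(K)$ is the Euler number. If $K$ is oriented, with signature $\tau(K)$, the self-dual and anti-self-dual Weyl tensors satisfy

$$\sum_\alpha\int_{f(\alpha)}\big(|\mathcal W^+|^2-|\mathcal W^-|^2\big)=48\pi^2\tau(K). \tag{7.4}$$

So no admissible configuration has a Riemann squared action below $32\pi^2\chi$, or a Weyl squared action below $48\pi^2|\tau|$. Exact local formulas for $\chi$ and $\tau$ on polyhedra were known [4, 20]. The densities in (7.3) and (7.4) in addition converge pointwise to the continuum ones.

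In eleven dimensions let $A$ be a lattice three form, and put $\mathcal A=WA$ and $\mathcal F=W\hat dA=d\mathcal A$. The bosonic supergravity action, in euclidean signature, becomes

$$S^{\rm latt}=\sum_\alpha\int_{f(\alpha)}\Big(-R*1+\tfrac12\,\mathcal F\wedge*\mathcal F+\tfrac i6\,\mathcal A\wedge\mathcal F\wedge\mathcal F\Big). \tag{7.5}$$

Under $A\to A+\hat d\lambda$ the form $\mathcal A$ changes by $dW\lambda$. Hence (7.5) is exactly gauge invariant for all admissible lengths, and its continuum limit is given by (7.2).

The convergence is not confined to sampled configurations. Fix $X$ and a purely gravitational $\mathcal L$ as above, and take $\sigma$ small enough for sampling. Consider all admissible configurations for which $M$ is diffeomorphic to $X$. For $d\le6$ these are simply the ones with $K$ piecewise linearly equivalent to $X$, since smoothings are unique in these dimensions [21]. Each lattice action is a value of $S$, and each value of $S$ is a limit of lattice actions. Hence

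$$\lim_{a\to0}\ \inf_{K,\,l}S^{\rm latt}=\inf_GS(G). \tag{7.6}$$

For $\mathcal L=|{\rm Rm}|^q$ with $q>d/2$ the geometries converge as well. We use the following compactness theorem [22]. Consider closed $d$-manifolds with bounded diameter and bounded $\int|{\rm Rm}|^q$, whose balls of radius $s\le1$ have volume at least a fixed multiple of $s^d$. Then a subsequence converges, after diffeomorphisms, uniformly and weakly in the Sobolev space $W^{2,q}$ to a metric $G$ of that class.

Take admissible configurations with $a\to0$ and bounded $\sum_ha^{d-2q}|\theta_h|^q$, whose piecewise flat metrics satisfy these diameter and volume bounds. Then $\max|\theta_h|\to0$, so by (2.2) the Lipschitz constants of $f$ and $f^{-1}$ tend to one. By (2.3) the compactness theorem applies to $(M,g)$. A subsequence of the piecewise flat metrics therefore converges to a $W^{2,q}$ metric $G$.

Because $q>d/2$, the first derivatives of the smooth metrics converge strongly in $L^{2q}$. Their curvatures then converge weakly in $L^q$, and

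$$\int|{\rm Rm}(G)|^q\le\liminf S^{\rm latt}. \tag{7.7}$$

Conversely, every $W^{2,q}$ metric is a limit with equality in (7.7): one approximates it by smooth metrics and samples these finely enough. Thus the lattice actions $\Gamma$-converge to the continuum one.

## 8 Final remarks

The edge lengths of an admissible lattice contain enough local information to recover the whole Riemann tensor and its derivatives. The price is that a simplex must be coupled to more than its own hinges. The counting in the Introduction shows that the hinge tensors of one simplex cannot suffice. The range $r_0$ and the threshold $\varepsilon$ are independent of the lattice spacing and of the size of $K$, but we have not computed them, and the range given by the proof is large.

The results are classical and concern euclidean signature. We have proved convergence of actions and of their infima, not of general stationary points or of functional integrals. Invariance under diffeomorphisms is not exact on a curved lattice, and the product (6.5) is associative only in the continuum limit.

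Non abelian gauge fields and fermions, which also appear in the dictionary of ref. [2], have not been treated. The manifold $(M,g)$ gives them a smooth background, but for fermions the doubling problem would require a separate analysis.

## Appendix. Flat charts and deficit angles

We set $a=1$. The deficit angles are smooth functions of the lengths and vanish for the lengths of a flat chart. Hence admissibility implies $|\theta_h|\le C\varepsilon$.

We first prove the statement used in Section 5. Given a flat chart $x$ at $v$, there are positions $x'_i$ for the vertices in $B_L$ such that

$$|x'_i-x_i|\le C\varepsilon,\qquad \big|\,|x'_i-x'_j|-l_{ij}\big|\le C\theta(v). \tag{A.1}$$

Consider the two dimensional dual complex whose sites, links and plaquettes are the simplices, faces and hinges that meet the open ball $B_L$. It is connected and simply connected. Indeed, a generic path in the ball avoids the hinges, and a generic homotopy avoids the simplices of lower dimension. By thickness only finitely many such complexes occur.

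Develop the euclidean simplices with lengths $l$ into $\mathbb R^d$ along a spanning tree of the dual graph. The loop closed by any other link is a product of conjugates of plaquettes. The number of factors and the lengths of the conjugating paths are bounded, because there are finitely many complexes. The holonomy of a plaquette is a rotation by $\theta_h$ around its hinge. So the two developed copies of any face meeting $B_L$ differ by at most $C\theta(v)$.

The simplices containing a vertex of $B_L$ are connected through such faces. All the copies of that vertex therefore agree up to $C\theta(v)$. Choosing one of them as $x'_i$ gives the second inequality in (A.1). The first follows, after a rigid motion, because the development is Lipschitz in the lengths and returns $x$ for the lengths of the chart.

Finally we give the intrinsic criterion mentioned in Section 2. Assume that:

- the edges are at most $\frac12$ and the heights at least $2\sigma$;
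- at most $n_1$ simplices meet at a vertex;
- every closed path of at most $n$ edges can be contracted within $n_2$ links of its base point.

Here $n=n(d,\sigma,L)$ is chosen so that, in a thick triangulation of $\mathbb R^d$, vertices at distance at most $2L+2$ are joined by at most $n$ edges. We claim that the configuration is admissible when $\max|\theta_h|$ is below a threshold depending only on $d,\sigma,k,n_1,n_2$.

If this were false, there would be a sequence of such configurations with $\max|\theta_h|\to0$, each with a vertex at which (2.1) fails for every flat chart. Along a subsequence, the neighbourhoods of these vertices stabilize combinatorially and the lengths converge. The limit is a complete piecewise flat manifold with zero deficit angles.

Such a manifold is flat. By induction on the dimension, the links of its simplices of codimension at least three are simply connected manifolds of curvature one, and hence round spheres. So the limit is a quotient of $\mathbb R^d$.

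The condition on loops passes to the limit. It shows that no nontrivial deck transformation moves the base vertex by $2L+2$ or less. The simplices meeting $B_L$ therefore embed and form a flat chart with zero error. The same chart satisfies (2.1) for all late members of the subsequence, which is a contradiction.

## References

[1] T. Regge, Nuovo Cimento 19 (1961) 558.

[2] A. D'Adda, *Simplicial gravity with coordinates*, arXiv:2007.15361.

[3] H. W. Hamber and R. M. Williams, Nucl. Phys. B 248 (1984) 392; Nucl. Phys. B 269 (1986) 712.

[4] J. Cheeger, W. Müller and R. Schrader, Commun. Math. Phys. 92 (1984) 405.

[5] E. S. Gawlik and M. Neunteufel, *Finite element approximation of scalar curvature in arbitrary dimension*, arXiv:2301.02159.

[6] J. Gopalakrishnan, M. Neunteufel, J. Schöberl and M. Wardetzky, *Generalizing Riemann curvature to Regge metrics*, arXiv:2311.01603; E. S. Gawlik and J. McKee, *On the curvature of Regge metrics*, arXiv:2510.25027.

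[7] R. Conboye and W. A. Miller, *Piecewise flat curvature and Ricci flow in three dimensions*, arXiv:1603.03113.

[8] *Auxiliary-field discretization of four-dimensional $R^2$ Regge gravity: variational response and Lorentzian dynamics*, arXiv:2612.51094.

[9] S. Cattalani, *Quantitative smoothing of polyhedral manifolds*, arXiv:2412.00384.

[10] C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas and H. Narayanan, *Reconstruction and interpolation of manifolds I: the geometric Whitney problem*, arXiv:1508.00674.

[11] M. Lüscher, Commun. Math. Phys. 85 (1982) 39.

[12] J.-D. Boissonnat, R. Dyer and A. Ghosh, *Delaunay triangulation of manifolds*, arXiv:1311.0117; R. Dyer, G. Vegter and M. Wintraecken, Geom. Dedicata 179 (2015) 91.

[13] Z. Zhang and A. Naga, SIAM J. Sci. Comput. 26 (2005) 1192.

[14] C. Fefferman, S. Mitter and H. Narayanan, J. Amer. Math. Soc. 29 (2016) 983.

[15] H. Karcher, Commun. Pure Appl. Math. 30 (1977) 509.

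[16] H. Whitney, *Geometric Integration Theory*, Princeton, 1957; S. O. Wilson, arXiv:math/0505227; see also M. Desbrun, A. N. Hirani, M. Leok and J. E. Marsden, arXiv:math/0508341.

[17] A. Buffa and S. H. Christiansen, Math. Comp. 76 (2007) 1743; D. A. Di Pietro, J. Droniou and S. Pitassi, arXiv:2509.21449.

[18] V. Mathai and D. Quillen, Topology 25 (1986) 85.

[19] A. Weil, Comment. Math. Helv. 26 (1952) 119.

[20] J. Cheeger, J. Diff. Geom. 18 (1983) 575.

[21] M. W. Hirsch and B. Mazur, *Smoothings of Piecewise Linear Manifolds*, Princeton, 1974; J. Cerf, Lecture Notes in Mathematics 53, Springer, 1968.

[22] M. T. Anderson, Invent. Math. 102 (1990) 429; D. Yang, Ann. Sci. Éc. Norm. Sup. 25 (1992) 77 and 179; P. Petersen, *Convergence theorems in Riemannian geometry*, in *Comparison Geometry*, MSRI Publications 30, 1997.
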